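\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\Peq}{\mathbb P_{\rm eq}}
\renewcommand{\tilde}{\widetilde}

\title[Non gradient exclusion with vorticity]{Hydrodynamic limit and large deviations of the current for non gradient exclusion processes with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider, in any dimension, all the translation covariant, finite range, locally irreducible exclusion processes that preserve the Bernoulli measures and have zero mean current. Neither reversibility nor a gradient condition is assumed. In presence of a weak external field, we prove that the empirical current obeys Fick's law, with a diffusion matrix that is real analytic in the density and in general not symmetric. We also prove the joint large deviation principle for density and current. The Einstein relation holds for all the generalized gradient models in the class. When the symmetrized dynamics is of generalized gradient type, it holds only for them.
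\end{abstract}

\maketitle

\section{Introduction}

On the diffusive scale a conservative lattice gas is described by a density and a current \cite{KL,MFT}. In a weak external field $E$ they are expected to satisfy
\begin{equation}\label{fick}
\partial_t\rho+\nabla\cdot J^E(\rho)=0\,,\qquad J^E(\rho)=-\mathcal D(\rho)\nabla\rho+2\sigma(\rho)E\,,
\end{equation}
where $\mathcal D$ is the diffusion matrix and $\sigma$ the mobility. Write $\mathcal D=D+A$, with $D$ symmetric and $A$ antisymmetric. The field $A(\rho)\nabla\rho$ has no divergence, so $A$ can be detected only by a limit theorem for the current.

De Carlo, Gabrielli and Gon\c calves \cite{DGG} proved such a theorem, with $A\neq0$, for a one parameter family of exclusion processes with $d=2$ and $E=0$. Their rates are tuned so that the Bernoulli measures are invariant and, at the same time, a generalized gradient condition holds. They also outline, without proofs, the extension to other generalized gradient models and to weak fields, and the Einstein relation
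\begin{equation}\label{ein}
\sigma(\rho)=\chi(\rho)D(\rho)\,,\qquad \chi(\rho):=\rho(1-\rho)\,.
\end{equation}

We remove the gradient condition and the restriction on the dimension, and we strengthen the conclusion. Consider any translation covariant, finite range, locally irreducible exclusion process that preserves the Bernoulli measures. Assume that its mean current vanishes, as it must if the current is to have a diffusive limit. We obtain the following results.
\begin{enumerate}
\item Density and current converge to the solution of \eqref{fick}, for every measurable initial profile (Theorem \ref{LLN}). The matrices $\mathcal D$ and $\sigma$ are real analytic on $[0,1]$ (Proposition \ref{coeff}).
\item For product initial measures, density and current satisfy a joint large deviation principle (Theorem \ref{LDP}). The dynamical cost of a current $w$ is the action of the macroscopic fluctuation theory \cite{MFT},
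\[
\frac14\int_0^T\!\!\int \big(w-J^E(\rho)\big)\cdot\big(\chi(\rho) D(\rho)\big)^{-1}\big(w-J^E(\rho)\big)\,du\,dt\,.
\]
\item Relation \eqref{ein} holds for all the generalized gradient models in the class. If the symmetrized dynamics is of generalized gradient type, \eqref{ein} is equivalent to the generalized gradient condition (Theorem \ref{EIN}). It fails for an explicit nearest neighbor model with vorticity.
\end{enumerate}

We now compare with earlier work. The non gradient method is due to Varadhan \cite{V1} and Quastel \cite{Q}. For reversible exclusion processes it gives the hydrodynamics of the density \cite{FUY,VY}, recently with a rate \cite{FGW}, and its large deviations \cite{BFG}. The closest non reversible results are those of Xu \cite{X}, for the mean zero simple exclusion, and of Komoriya \cite{K}, for a class of mean zero models with speed change treated by the relative entropy method. They concern the density, and so do not see $A$. Large deviations of the current were proved for the symmetric and weakly asymmetric simple exclusion \cite{BDGJL,BGL}, also with reactions \cite{BL}; see \cite{Qi} for singular observables. Non equilibrium fluctuations of reversible gradient models are obtained in \cite{LS}. To our knowledge, the joint large deviation principle is new for non gradient exclusion processes, and also for the model of \cite{DGG}. Smoothness of the diffusion matrix was known for reversible models \cite{B} and for the mean zero simple exclusion \cite{Su}.

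The proof rests on two structural facts. First, our assumptions force the generator to be a sum of translates of one generator of finite support with the same invariant measures, if negative rates are allowed. This gives the sector condition, and extends the cycle decomposition of the mean zero simple exclusion \cite{X,V2}. Second, every model is of generalized gradient type up to a term in the range of the generator and to an error that is small uniformly in the density. This is a strong form of Varadhan's fluctuation--dissipation decomposition. Once it is available, the estimates used for gradient models suffice. To study the dependence on the density we expand in an orthonormal basis, an idea taken from \cite{LOV,B}. Our arguments use the product structure of the invariant measures and give no rate of convergence.

Here is the plan of the paper.

Section \ref{models} introduces the models, proves the two structural facts and defines $\mathcal D$ and $\sigma$.

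Section \ref{SL} contains the statements of the scaling limits.

Sections \ref{P1} and \ref{P2} are devoted to the law of large numbers and to the large deviations, respectively.

Section \ref{last} deals with the Einstein relation and with the examples.

\subsection{Notation}
Let $d\ge1$, $\Lambda_N=\mathbb Z^d/N\mathbb Z^d$, $\Lambda=\mathbb R^d/\mathbb Z^d$ and $\Sigma_N=\{0,1\}^{\Lambda_N}$. Let $e_1,\dots,e_d$ be the canonical basis. Repeated indices $i,k\in\{1,\dots,d\}$ are summed, unless they are fixed by the context. Local functions on $\{0,1\}^{\mathbb Z^d}$ are also viewed as functions on $\Sigma_N$, for $N$ large. We write $\nu_\rho[\cdot]$ for the expectation under the Bernoulli measure $\nu_\rho$, and $\tilde g(\rho)=\nu_\rho[g]$.

Translations act by $\tau_xg(\eta)=g(\eta(\cdot+x))$. We set $\delta_kh=\tau_{e_k}h-h$. The \emph{gradient space} is
\[
\mathcal G=\Big\{\sum_k\delta_kh_k\,:\ h_k\text{ local}\Big\}\,,
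\]
and $g\simeq g'$ means $g-g'\in\mathcal G$. Thus $\tau_xg\simeq g$ for all $x$.

A \emph{bond} is a pair $b=\{x,y\}$ of distinct sites, and an \emph{edge} is a bond of nearest neighbors. Exchanging $\eta(x)$ and $\eta(y)$ gives $\eta^b$, and $\nabla_bg(\eta)=\nabla_{x,y}g(\eta)=g(\eta^b)-g(\eta)$. The operator $\nabla_b$ is symmetric in $L^2(\nu_\rho)$ and $\nabla_b^2=-2\nabla_b$. A function is $b$-even or $b$-odd if $g(\eta^b)=g(\eta)$ or $g(\eta^b)=-g(\eta)$, respectively.

For a box $B$, let $P_B$ be the average over the permutations of the sites of $B$. The kernel of $\Delta_B=\sum_{\text{edges }b\subset B}\nabla_b^2$ is the range of $P_B$. Hence there is a polynomial $R_B$ in $\Delta_B$ such that $R_B\Delta_B=1-P_B$.

A \emph{potential} is a linear combination $F$ of the formal sums
\[
\ell_i=\sum_xx_i\,\eta(x)\,,\qquad \Gamma_v=\sum_x\tau_xv\quad(v\text{ local})\,.
\]
Only finitely many terms of $F$ contribute to $\nabla_bF$, to $(1-P_B)F$, and to $\nu_\rho[Fg]$ when $g$ is local and $\tilde g(\rho)=0$.

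\section{The models}\label{models}

\subsection{The jump rates}
For $z\in\mathbb Z^d\setminus\{0\}$ let $c_z\ge0$ be a local function that vanishes unless $\eta(0)=1$ and $\eta(z)=0$. Only finitely many $c_z$ are not identically zero. A particle jumps from $x$ to $x+z$ with rate $c_{x,x+z}=\tau_xc_z$. For $b=\{x,y\}$ put $r_b=c_{x,y}+c_{y,x}=s_b+a_b$, where $s_b$ is $b$-even and $a_b$ is $b$-odd. The generator and the instantaneous current are
\begin{equation}\label{gen}
\mathcal L=\sum_br_b\nabla_b\,,\qquad j_i=\frac12\sum_zz_i\,(c_{0,z}-c_{z,0})=\frac12\sum_zr_{\{0,z\}}\nabla_{0,z}\ell_i\,.
\end{equation}
We denote by $\mathcal L_N$ the generator on $\Sigma_N$. The following assumptions are in force throughout.
\begin{itemize}
\item[(H1)] \emph{Invariance.} The measures $\nu_\rho$ are invariant for $\mathcal L_N$, for all large $N$.
\item[(H2)] \emph{Zero mean current.} $\tilde j_i(\rho)=0$ for all $i$ and $\rho$.
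\item[(H3)] \emph{Local irreducibility.} There is a box $B_0$ such that, for every $\eta$ and $k$, one can go from $\eta$ to $\eta^{\{0,e_k\}}$ by exchanges on bonds $b\subset B_0$, each made in a configuration where $s_b>0$.
\end{itemize}
Condition (H3) holds if all nearest neighbor jumps to empty sites have positive rate. The class contains the models of \cite{DGG}, the reversible models of \cite{FUY,FGW}, and all the irreducible, finite range, mean zero simple exclusion processes. A model is of \emph{generalized gradient type} if $j_i\in\mathcal G$ for all $i$. For nearest neighbor jumps this is the definition of \cite{DGG}.

\begin{lemma}\label{elem}
Let $g,h$ be local functions.
\begin{itemize}
\item[(a)] The following are equivalent: (i) $g\in\mathcal G$; (ii) $\sum_{x\in\Lambda_N}\tau_xg=0$ for all large $N$; (iii) for some $\rho\in(0,1)$, $\tilde g(\rho)=0$ and $\nu_\rho[\Gamma_v\,g]=0$ for all local $v$. In this case (iii) holds for every $\rho$.
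\item[(b)] $\nu_\rho[\ell_k\,\delta_lh]=\mathbf 1_{k=l}\,\chi(\rho)\tilde h'(\rho)$. In particular, if $\tilde g\equiv0$ then $\nu_\rho[\ell_k\tau_xg]$ does not depend on $x$.
\item[(c)] If $\tilde g\equiv0$ and $g$ depends only on the box $B$, then $g=\sum_{\text{edges }b\subset B}\nabla_b^2R_Bg$.
\end{itemize}
\end{lemma}

\begin{proof}
It is immediate that (i) implies (ii), and that (ii) implies (iii) for every $\rho$. Assume (iii), and expand $g=\sum_S\hat g(S)W_S$ in the orthonormal Walsh basis
\begin{equation}\label{walsh}
W_S=\prod_{x\in S}\frac{\eta(x)-\rho}{\sqrt{\chi(\rho)}}\,,\qquad S\subset\mathbb Z^d\text{ finite}.
\end{equation}
Then $\hat g(\emptyset)=0$, and the choice $v=W_S$ gives $\sum_x\hat g(S+x)=0$. So $g$ is a linear combination of differences $W_{S+x}-W_S\in\mathcal G$.

Item (b) follows from a shift of the summation index and from the identity $\sum_x\nu_\rho[(\eta(x)-\rho)h]=\chi\tilde h'$. In (c), $P_Bg$ is a function of the number of particles in $B$ with zero mean under all the binomial laws. Hence $P_Bg=0$.
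\end{proof}

\subsection{Invariant measures and local cycles}
Enlarge $B_0$ so that it contains $0$, the vectors $e_k$, and all $z$ with $r_{\{0,z\}}\not\equiv0$. For $b\subset B_0$ let $n_b$ be the number of translates of $b$ contained in $B_0$.

\begin{proposition}\label{cycles}
There are a box $B\supset B_0$, a constant $\kappa>0$, and functions $r_b^0$ of the configuration in $B$, equal to zero unless $b\subset B$, with the following properties. We have $\sum_x\tau_xr^0_{b-x}=r_b$, and the operator $K=-\sum_br_b^0\nabla_b$ satisfies, in every $L^2(\nu_\rho)$,
\begin{equation}\label{K}
KP_B=P_BK=0\,,\qquad K^s:=\frac{K+K^*}2=-\sum_{b\subset B_0}\frac{s_b}{n_b}\nabla_b\ \ge\ \kappa\sum_k\nabla_{0,e_k}^2\,.
\end{equation}
In particular $-\mathcal L=\sum_x\tau_xK\tau_{-x}$.
\end{proposition}

\begin{proof}
Let $g=\frac12\sum_za_{\{0,z\}}$. By (H1), $\sum_x\tau_xg=\sum_ba_b=0$ on large tori. So $g=\sum_k\delta_kq_k$ with $q_k$ local. Since $a_b$ and $\nabla_b\ell_k$ are $b$-odd, $\nu_\rho[\ell_ka_b]=-\frac12\nu_\rho[r_b\nabla_b\ell_k]$. By Lemma \ref{elem}(b) and (H2),
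\[
\chi\,\tilde q_k'=\nu_\rho[\ell_kg]=-\tfrac12\tilde j_k=0\,.
\]
Subtracting constants, we may assume $\tilde q_k\equiv0$. By Lemma \ref{elem}(c), $q_k=\sum_bq_{k,b}$ is a finite sum with $q_{k,b}$ local and $b$-odd. Define
\[
\gamma_b=\tfrac12\,a_b\mathbf 1_{0\in b}-\sum_k\big(\tau_{e_k}q_{k,b-e_k}-q_{k,b}\big)\,.
\]
This is a finite family, $\gamma_b$ is $b$-odd, $\sum_b\gamma_b=0$ and $\sum_x\tau_x\gamma_{b-x}=a_b$. The operator $\gamma_b(1+\nabla_b)$ is antisymmetric because $\gamma_b$ is $b$-odd. Since $\sum_b\gamma_b=0$, the operator $\sum_b\gamma_b\nabla_b$ is antisymmetric too.

Set $r_b^0=n_b^{-1}s_b\mathbf 1_{b\subset B_0}+\gamma_b$, and let $B$ contain all the sites involved. The formula for $K^s$ follows. Moreover $K$ and $K^*=2K^s-K$ vanish on the range of $P_B$. Finally
\begin{equation}\label{Ks}
\nu_\rho[hK^sh]=\frac12\sum_{b\subset B_0}n_b^{-1}\,\nu_\rho\big[s_b(\nabla_bh)^2\big]\,.
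\end{equation}
By (H3), the kernel of $K^s$ is contained in that of $\sum_k\nabla_{0,e_k}^2$. These are nonnegative finite matrices acting on the configuration in $B$, so $\kappa$ exists. They conserve the number of particles in $B$, so $\kappa$ does not depend on $\rho$.
\end{proof}

Any $K$ with these properties can be used in what follows. Note that on the torus
\begin{equation}\label{dir}
-\nu_\rho[h\mathcal L_Nh]\ge\kappa\sum_{\text{edges }b}\nu_\rho\big[(\nabla_bh)^2\big]\,.
\end{equation}

\subsection{Functional Hodge decomposition}
For $\rho\in(0,1)$, a \emph{form} is an element $\omega=(\omega_1,\dots,\omega_d)$ of $L^2(\nu_\rho)^d$. The scalar product is $\langle\cdot,\cdot\rangle_\rho$. A form is local if its components are. For a potential $F$ and a local form $\Phi$ let
\[
\dd F=(\nabla_{0,e_k}F)_{k=1}^d\,,\qquad \dd^*\Phi=\sum_k\nabla_{0,e_k}\Phi_k\,,\qquad\text{so that}\quad \langle\dd F,\Phi\rangle_\rho=\nu_\rho[F\,\dd^*\Phi]\,.
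\]
We introduce two spaces of local forms,
\[
\mathcal E=\{\dd\Gamma_v:\ v\text{ local}\}\,,\qquad \mathcal Z=\{\Phi\text{ local}:\ \dd^*\Phi\in\mathcal G\}\,.
\]
They are orthogonal by Lemma \ref{elem}(a).

The coordinates in the basis \eqref{walsh} identify $L^2(\nu_\rho)^d$ with a fixed Hilbert space $\mathbb H$ of square summable families. Exchanges and translations just permute the sets $S$. Hence $\mathcal E$ and $\mathcal Z$ become subspaces of $\mathbb H$ that do not depend on $\rho$, and they split according to the degree $|S|$. The coordinates of a given local form do depend on $\rho$. They are polynomials in $\rho$ and $\sqrt\chi$, and so define a curve in $C([0,1];\mathbb H)$.

The next lemma is a version of Varadhan's theorem on closed forms \cite{V1,FUY}. We give a short proof, whose second half is the rough isometry argument of \cite{So}.

\begin{lemma}\label{hodge}
$\mathbb H=\overline{\mathcal E}\oplus\overline{\mathcal Z}$.
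\end{lemma}

\begin{proof}
Let $\omega\perp\mathcal Z$ have degree $n$. We must show that $\omega\in\overline{\mathcal E}$. A local form whose $k$-th component is $\{0,e_k\}$-even for each $k$ belongs to $\mathcal Z$. So $\omega_k$ is $\{0,e_k\}$-odd, and we may assume $n\ge1$.

Let $\mathbb X$ be the graph whose vertices are the classes $[S]$, modulo translations, of sets of $n$ sites. For each pair $(k,S)$ with $0\in S\not\ni e_k$ there is an arc from $[S]$ to $[S']$, where $S'=(S\setminus\{0\})\cup\{e_k\}$. Disregarding orientations, $\mathbb X$ is connected and has bounded degree. To this arc we associate $\Phi=(W_S-W_{S'})e_k$. Then $\dd^*\Phi=2(W_{S'}-W_S)$ and $\langle\omega,\Phi\rangle=2\hat\omega_k(S)$. The signed sum of these forms along a closed path is in $\mathcal Z$. Hence there is $f:\mathbb X\to\mathbb R$ such that
\[
\hat\omega_k(S)=f([S'])-f([S])\,.
\]
The energy of $f$, that is the sum of its squared increments, is $\|\omega\|^2/2$. A finitely supported $f$ corresponds to $\dd\Gamma_v$ with $v=\sum_{[S]}f([S])W_S$. So it is enough to approximate $f$ in energy by finitely supported functions. For $n=1$ the graph has one vertex. Let $n\ge2$.

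Let $\mathbb Y=(\mathbb Z^d)^n/\mathbb Z^d$ be the quotient by the diagonal translations. Two points are adjacent if they differ by a unit step of one of the $n$ entries. This is a Cayley graph of $\mathbb Z^{d(n-1)}$, and on it the approximation property holds. Indeed, subtract from a square summable gradient its projection on the closure of the gradients of finitely supported functions. What is left is the gradient of a harmonic function. Its increments in a given direction are harmonic and square summable, so they vanish by the maximum principle.

Define $\iota:\mathbb Y\to\mathbb X$ by sorting the entries lexicographically and shifting the $m$-th one by $me_1$. Define $\jmath:\mathbb X\to\mathbb Y$ by listing a set in lexicographic order. The map $\iota$ is invariant under permutations and at most $n!$ to one, and $\jmath$ is injective.

If two sets can be matched with displacements at most $R$, their distance in $\mathbb X$ is bounded in terms of $n,d,R$. Indeed, take the union of the cubes of radius $R$ around the points of the first set. The two sets have the same number of points in each of its components, so they are connected by moves inside it. Therefore $\iota$ sends neighbors to points at bounded distance, and $\iota\jmath$ is at bounded distance from the identity. By Cauchy--Schwarz along paths of bounded length, $g=f\circ\iota$ has finite energy and $f-g\circ\jmath\in\ell^2(\mathbb X)$.

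Take finitely supported $g_m\to g$ in energy, and symmetrize them under permutations. The map $\jmath$ sends neighbors to neighbors up to a permutation, so $g_m\circ\jmath\to g\circ\jmath$ in energy. The function $f-g\circ\jmath$ is approximated by restricting it to finite sets.
\end{proof}

We need approximations that are uniform in the density.

\begin{lemma}\label{unif}
Let $\mathcal V$ be $\mathcal E$ or $\mathcal Z$. Let $\omega\in C([0,1];\mathbb H)$ take values in $\overline{\mathcal V}$ and vanish at $0$ and $1$. For every $\eps>0$ there is one local form $\Phi\in\mathcal V$ such that $\sup_\rho\|\Phi-\omega(\rho)\|_\rho\le\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closure in $C([0,1];\mathbb H)$ of the curves defined by the elements of $\mathcal V$. We claim that $\rho\,\Phi\in\mathcal C$ for all $\Phi\in\mathcal V$. By Weierstrass' theorem, $\mathcal C$ is then stable under multiplication by continuous functions of $\rho$. Near each $\rho_0\in[0,1]$, the curve $\omega$ is within $\eps$ of an element of $\mathcal V$; at the endpoints take zero. A partition of unity then shows that $\omega\in\mathcal C$.

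To prove the claim we use an averaging principle. Suppose that, for all large $y\in\mathbb Z^d$, $\Phi^y\in\mathcal V$ has components that are sums of a fixed number of products $g\,g^y$. Here $g$ is a fixed local function. The functions $g^y$ are local and uniformly bounded, their supports leave every finite set, and $\tilde g^y$ does not depend on $y$. Then the curve obtained by replacing each $g^y$ by $\tilde g^y(\rho)$ is in $\mathcal C$. Indeed, the average of $\Phi^y$ over $M$ values of $y$ with disjoint supports is within $CM^{-1/2}$ of this curve, uniformly in $\rho$.

Let $\Phi=\dd\Gamma_v$. For large $y$, the $k$-th component of $\dd\Gamma_{v\,\eta(y)}$ is
\[
\sum_x\eta(x+y)\,\nabla_{0,e_k}\tau_xv+\big(\eta(e_k)-\eta(0)\big)\big(\tau_{-y}v-\tau_{e_k-y}v\big)\,.
\]
Averaging gives $\rho\Phi\in\mathcal C$.

Let $\Phi\in\mathcal Z$, with $\dd^*\Phi=\sum_k\delta_kh_k$. For large $y$,
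\[
\dd^*(\eta(y)\Phi)=\eta(y)\sum_k\delta_kh_k\simeq\sum_k\big(\eta(0)-\eta(e_k)\big)\tau_{e_k-y}h_k\,.
\]
So the form with components $\eta(y)\Phi_k+\eta(0)\tau_{e_k-y}h_k$ is in $\mathcal Z$. Averaging gives $\rho\Phi+\sum_k\tilde h_k(\rho)\eta(0)e_k\in\mathcal C$. It remains to see that $\rho^n\eta(0)e_k\in\mathcal C$ for every $n\ge0$. Write $\delta_k\prod_{m=0}^n\eta(my)$ as a telescopic sum, shifting one factor at a time, and translate each term back to the origin. This gives
\[
0\simeq\big(\eta(e_k)-\eta(0)\big)g^y\,,
\]
where $g^y$ is a sum of $n+1$ products of $n$ distinct, far away, occupation variables. Thus $\eta(0)g^ye_k\in\mathcal Z$ and $\tilde g^y=(n+1)\rho^n$. We average once more.
\end{proof}

\subsection{The diffusion matrix}
For a form $\omega$ and an edge $b=\{x,x+e_k\}$ put $\omega_b=\tau_x\omega_k$. Define the bounded operators
\[
U\omega=R_B\sum_{\text{edges }b\subset B}\nabla_b\,\omega_b\,,\qquad \ba=\kappa+U^*\Big(K-\kappa\sum_k\nabla^2_{0,e_k}\Big)U\,.
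\]
The operators $U$ and $U^*$ are built from exchanges and translations, with coefficients independent of $\rho$. Hence $\ba$ maps a local form to a local form that is the same for all $\rho$. Since $U\dd F=(1-P_B)F$, \eqref{K} gives
\begin{equation}\label{a}
\langle\omega,\ba\omega\rangle_\rho\ge\kappa\|\omega\|_\rho^2\,,\qquad \langle\dd F',\ba\,\dd F\rangle_\rho=\nu_\rho[F'KF]\,.
\end{equation}
By Lemma \ref{elem}(a), the second identity implies $\dd^*\ba\,\dd F\simeq KF$. Translating each term of $K\Gamma_v=\sum_xK\tau_xv$ we get $K\Gamma_v\simeq-\mathcal Lv$. Likewise $K\ell_i\simeq-j_i$, by \eqref{gen} and $\sum_x\tau_xr_{b-x}^0=r_b$. Therefore
\begin{equation}\label{div}
j_i+\mathcal Lv+\dd^*\ba\,\dd(\ell_i+\Gamma_v)\in\mathcal G\,.
\end{equation}
Each $K\tau_xv$ has zero mean for all $\rho$, so Lemma \ref{elem}(b) also gives
\begin{equation}\label{mom}
\nu_\rho[\ell_k\,\mathcal Lv]=-\nu_\rho[\ell_kK\Gamma_v]=-\langle\dd\ell_k,\ba\,\dd\Gamma_v\rangle_\rho\,.
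\end{equation}

When $c_z\not\equiv0$ put $\omega[z]=\nabla_{0,z}U\omega$, so that $(\dd F)[z]=\nabla_{0,z}F$. Let
\[
\mathcal S(\omega,\omega')=\frac12\sum_z\nu_\rho\big[c_z\,\omega[z]\,\omega'[z]\big]\,,\qquad \sigma^0_{ik}=\mathcal S(\dd\ell_i,\dd\ell_k)=\frac12\sum_zz_iz_k\,\tilde c_z\,.
\]
By \eqref{Ks} and translation invariance,
\begin{equation}\label{S}
\mathcal S(\dd F,\dd F')=\nu_\rho[FK^sF']\,.
\end{equation}
In particular $\mathcal S(\omega,\omega)=\langle\omega,\ba\omega\rangle_\rho$ if $\omega$ is a limit of forms $\dd F$.

By the Lax--Milgram lemma there is a unique $\xi^i=\xi^i(\rho)\in\dd\ell_i+\overline{\mathcal E}$ such that $\ba\xi^i\perp\mathcal E$. We define the diffusion matrix and the mobility by
\begin{equation}\label{defD}
\chi\,\mathcal D_{ik}=-\nu_\rho[\ell_k\,j_i]+\big\langle\dd\ell_k,\ba(\xi^i-\dd\ell_i)\big\rangle_\rho\,,\qquad \sigma_{ik}=\mathcal S(\xi^i,\dd\ell_k)=\frac12\sum_zz_k\,\nu_\rho\big[c_z\,\xi^i[z]\big]\,.
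\end{equation}

\begin{proposition}\label{coeff}
\begin{itemize}
\item[(a)] The functions $\mathcal D$, $\sigma$, and $\rho\mapsto\nu_\rho[g\,\xi^i[z]]$ for $g$ local, extend analytically to a neighborhood of $[0,1]$. The curves $\xi^i$ and $\ba\xi^i$ are continuous in $\mathbb H$ and have norm at most $C\sqrt\chi$. In particular $|\sigma|\le C\chi$.
\item[(b)] The symmetric part of $\mathcal D$ satisfies $\chi D_{ik}=\mathcal S(\xi^i,\xi^k)$ and $D\ge2\kappa\,\mathbb I$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $\rho=\sin^2\theta$, with $0<\theta<\pi/2$. In the basis $(1,W_{\{x\}})$, multiplication by $\eta(x)$ is the matrix
\[
\begin{pmatrix}\sin^2\theta&\sin\theta\cos\theta\\ \sin\theta\cos\theta&\cos^2\theta\end{pmatrix}.
\]
So $\ba$ becomes a $\pi$-periodic trigonometric polynomial $\ba(\theta)$, whose coefficients are bounded operators on $\mathbb H$. It satisfies $\ba(-\theta)=\mathsf P\ba(\theta)\mathsf P$, where $\mathsf P$ is the multiplication by $(-1)^{|S|}$. By continuity and symmetry, the coercivity in \eqref{a} holds for all real $\theta$.

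We have $\dd\ell_i=\sin\theta\cos\theta\;\mathbf e^i$, where $\mathbf e^i=(W_{\{0\}}-W_{\{e_i\}})e_i$ is a fixed vector of $\mathbb H$. Let $\Pi$ be the orthogonal projection on $\overline{\mathcal E}$. Then $\xi^i=\sin\theta\cos\theta\;\zeta^i(\theta)$, with
\[
\zeta^i(\theta)=\mathbf e^i-\big(\Pi\ba(\theta)|_{\overline{\mathcal E}}\big)^{-1}\Pi\ba(\theta)\mathbf e^i\,.
\]
This function is real analytic and $\pi$-periodic on $\mathbb R$, which proves the continuity and the bounds. Since $\mathsf P$ commutes with $\Pi$ and $\mathsf P\mathbf e^i=-\mathbf e^i$, we have $\zeta^i(-\theta)=-\mathsf P\zeta^i(\theta)$. The coordinates of a local function are multiplied by $\mathsf P$ when $\theta$ changes sign. It follows that
\[
\big\langle\mathbf e^k,\ba(\theta)(\zeta^i(\theta)-\mathbf e^i)\big\rangle\qquad\text{and}\qquad \nu_\rho\big[g\,\xi^i[z]\big]
\]
are even, $\pi$-periodic, analytic functions of $\theta$. They are even about $0$ and about $\pi/2$, so they are analytic functions of $\sin^2\theta$, endpoints included. The remaining term $\chi^{-1}\nu_\rho[\ell_kj_i]$ of $\mathcal D$ is a polynomial in $\rho$.

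(b) For $p\in\mathbb R^d$ write $\ell_p=p_i\ell_i$, and similarly $j_p$ and $\xi^p$. We first show that
\begin{equation}\label{static}
-\nu_\rho[\ell_p\,j_p]=p\cdot\sigma^0p\,.
\end{equation}
It is enough to take $p\in\mathbb Z^d\setminus\{0\}$. Let $V(u)=\cos(2\pi p\cdot u)$ and $g=\sum_{x\in\Lambda_N}V(x/N)(\eta(x)-\rho)$. By (H1), $\nu_\rho[\mathcal L_Ng^2]=0$, that is
\[
-\nu_\rho[g\mathcal L_Ng]=\frac12\sum_{x,z}\tilde c_z\,\big(V(\tfrac{x+z}N)-V(\tfrac xN)\big)^2\,.
\]
By the trapezoidal rule, $\mathcal L_Ng=N^{-1}\sum_x\nabla V(x/N)\cdot\tau_xj+N^{-3}\sum_xg_x$. The functions $g_x$ are uniformly bounded and depend on sites at bounded distance from $x$, so $\nu_\rho[g\,g_x]=O(1)$. Since $\tilde j_i'=0$,
\[
\nu_\rho[g\,\tau_xj_i]=N^{-1}\partial_kV(x/N)\,\nu_\rho[\ell_kj_i]+O(N^{-2})\,.
\]
Comparing the terms of order $N^{d-2}$ gives \eqref{static}.

Now $p\cdot\sigma^0p=\langle\dd\ell_p,\ba\,\dd\ell_p\rangle_\rho$, so
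\[
\chi\,p\cdot\mathcal Dp=\langle\dd\ell_p,\ba\xi^p\rangle_\rho=\langle\xi^p,\ba\xi^p\rangle_\rho=\mathcal S(\xi^p,\xi^p)\,.
\]
Finally $\dd\ell_p\in\mathcal Z$ is orthogonal to $\mathcal E$. Hence $\|\xi^p\|_\rho^2\ge\|\dd\ell_p\|_\rho^2=2\chi|p|^2$.
\end{proof}

\subsection{Approximate generalized gradient condition}
Let $\Theta_{ik}(\rho)=\int_0^\rho\mathcal D_{ik}$.

\begin{proposition}\label{approx}
For every $\eps>0$ there are local functions $v_i,h_{ik}$ and local forms $\Psi^i$ such that
\begin{equation}\label{FD}
j_i+\mathcal Lv_i=-\sum_k\delta_kh_{ik}-\dd^*\Psi^i
\end{equation}
and, setting $F_i=\ell_i+\Gamma_{v_i}$, for all $\rho,i,k$,
\begin{equation}\label{small}
\|\dd F_i-\xi^i\|_\rho\le\eps\,,\qquad \|\Psi^i\|_\rho\le\eps\,,\qquad |\tilde h_{ik}(\rho)-\Theta_{ik}(\rho)|\le\eps\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\xi^i-\dd\ell_i\in\overline{\mathcal E}$ and, by Lemma \ref{hodge}, $\ba\xi^i\in\overline{\mathcal Z}$. By Proposition \ref{coeff}(a) and Lemma \ref{unif}, there are $v_i$ and $Z^i\in\mathcal Z$ such that $\|\dd F_i-\xi^i\|_\rho\le\eps$ and $\|Z^i-\ba\xi^i\|_\rho\le\eps$ for all $\rho$. Put $\Psi^i=\ba\,\dd F_i-Z^i$. Then $\|\Psi^i\|_\rho\le C\eps$. By \eqref{div}, identity \eqref{FD} holds for some local $h_{ik}$, which we normalize by $\tilde h_{ik}(0)=0$.

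Multiply \eqref{FD} by $\ell_k$ and take the expectation. By Lemma \ref{elem}(b) and \eqref{mom},
\[
\chi\,\tilde h_{ik}'=-\nu_\rho[\ell_kj_i]+\langle\dd\ell_k,\ba\,\dd\Gamma_{v_i}\rangle_\rho-\langle\dd\ell_k,\Psi^i\rangle_\rho\,.
\]
Since $\|\dd\ell_k\|_\rho=\sqrt{2\chi}$, we get $|\tilde h_{ik}'-\mathcal D_{ik}|\le C\eps/\sqrt\chi$. The function $\chi^{-1/2}$ is integrable on $[0,1]$, so it remains only to rename $\eps$.
\end{proof}

\section{Scaling limits}\label{SL}

\subsection{Empirical measure and current}
For a vector field $G$ on $\Lambda$, let $G_N(x,x+z)$ be its line integral along the segment from $x/N$ to $(x+z)/N$. Fix $T>0$ and $E\in C^1([0,T]\times\Lambda;\mathbb R^d)$. We denote by $\mathbb P^E_{\mu_N}$ the law of the process with initial distribution $\mu_N$ and rates
\[
N^2\,c_{x,x+z}(\eta)\,e^{E_N(t;x,x+z)}\,.
\]
If $\mathcal N_{x,x+z}(t)$ counts the jumps from $x$ to $x+z$ up to time $t$, the empirical measure and the integrated current are
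\[
\pi^N_t=\frac1{N^d}\sum_x\eta_t(x)\,\delta_{x/N}\,,\qquad \mathcal J^N_t(G)=\frac1{N^d}\sum_{x,z}G_N(x,x+z)\,\mathcal N_{x,x+z}(t)\,.
\]
For smooth $V$ they satisfy the continuity equation
\begin{equation}\label{cont}
\pi_t^N(V)-\pi_0^N(V)=\mathcal J_t^N(\nabla V)\,.
\end{equation}
If $E=0$ and $\mu_N=\nu_\rho$, the mean of $\mathcal J_t^N(e_i)$ is $Nt\,\tilde j_i(\rho)$. This is why (H2) cannot be dropped.

We use the topology of \cite{BGL,DGG}. Let $\mathcal M$ be the compact space of positive measures on $\Lambda$ with mass at most one, with the weak topology. Fix $k_0>d/2+1$, and let $\mathcal H_{-k_0}$ be the Sobolev space of vector fields of order $-k_0$. The pair $X^N=(\pi^N,\mathcal J^N)$ belongs to the space $\mathcal X$ of c\`adl\`ag paths from $[0,T]$ to $\mathcal M\times\mathcal H_{-k_0}$, which carries the Skorohod topology.

\subsection{Hydrodynamics and typical current}
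A \emph{weak solution} of \eqref{fick} is a function $\rho:[0,T]\times\Lambda\to[0,1]$, weakly continuous in time and with $\nabla\rho\in L^2([0,T]\times\Lambda)$, that solves \eqref{fick} in the sense of distributions. The sequence $\mu_N$ is \emph{associated} to $\rho^*$ if $\pi_0^N\to\rho^*du$ in probability.

\begin{theorem}\label{LLN}
Assume (H1)--(H3), and define $\mathcal D$ and $\sigma$ by \eqref{defD}. Let $\mu_N$ be associated to a measurable profile $\rho^*:\Lambda\to[0,1]$. Then \eqref{fick} has a unique weak solution with $\rho_0=\rho^*$. For all $V\in C(\Lambda)$ and $\delta>0$,
\[
\lim_{N\to\infty}\mathbb P^E_{\mu_N}\Big(\sup_{t\le T}\Big|\pi^N_t(V)-\int_\Lambda V\rho_t\,du\Big|+\sup_{t\le T}\Big\|\mathcal J^N_t-\int_0^tJ^E(\rho_s)\,ds\Big\|_{-k_0}>\delta\Big)=0\,.
\]
\end{theorem}

The limit theorems of \cite{DGG} are a special case; see Section \ref{examples}.

\subsection{Large deviations}
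Let $\mathcal X_0$ be the set of continuous paths of the form $\pi_t=\rho_t\,du$, $\mathcal J_t=\int_0^tw_s\,ds$, such that
\[
0\le\rho\le1\,,\qquad \partial_t\rho+\nabla\cdot w=0\,,\qquad \int_0^T\!\!\int_\Lambda\frac{|w|^2+|\nabla\rho|^2}{\chi(\rho)}\,du\,dt<\infty\,.
\]
We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. Given a continuous $\rho^*:\Lambda\to(0,1)$, define on $\mathcal X_0$
\begin{align*}
I_0&=\int_\Lambda\Big[\rho_0\log\frac{\rho_0}{\rho^*}+(1-\rho_0)\log\frac{1-\rho_0}{1-\rho^*}\Big]du\,,\\
I_1&=\int_0^T\!\!\int_\Lambda\frac{(w-J^E(\rho))\cdot D(\rho)^{-1}(w-J^E(\rho))}{4\chi(\rho)}\,du\,dt\,.
\end{align*}
Put $I=I_0+I_1$ on $\mathcal X_0$ and $I=\infty$ elsewhere.

\begin{theorem}\label{LDP}
Assume (H1)--(H3), and let $E$ be smooth. Let $\mu_N$ be the product measure with marginals $\rho^*(x/N)$, where $\rho^*:\Lambda\to(0,1)$ is continuous. Then $I$ has compact level sets and, for all closed $\mathcal C\subset\mathcal X$ and open $\mathcal O\subset\mathcal X$,
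\[
\limsup_{N\to\infty}\frac1{N^d}\log\mathbb P^E_{\mu_N}(X^N\in\mathcal C)\le-\inf_{\mathcal C}I\,,\qquad \liminf_{N\to\infty}\frac1{N^d}\log\mathbb P^E_{\mu_N}(X^N\in\mathcal O)\ge-\inf_{\mathcal O}I\,.
\]
\end{theorem}

The quadratic form in $I_1$ is the inverse of $\chi D$. We shall see that this matrix may differ from $\sigma$.

\section{Proof of Theorem \ref{LLN}}\label{P1}

\subsection{Weak perturbations}
In view of Theorem \ref{LDP} we allow more general fields. A \emph{weak perturbation} is a family $\psi=\psi^N_{x,z}(t,\eta)$ such that, uniformly on $\{\tau_xc_z\ne0\}$,
\[
\psi_{x,z}^N(t,\eta)=\frac1N\sum_mH_m(t,x/N)\,\tau_x\vartheta_{m,z}(\eta)+O(N^{-2})\,.
\]
The sum is finite, the $H_m$ are continuous and the $\vartheta_{m,z}$ are local. Let $\mathbb P^\psi_{\mu_N}$ be the law of the process with rates $N^2c_{x,x+z}e^{\psi_{x,z}}$, and set
\begin{equation}\label{Jpsi}
J_i^\psi(\rho)=-\mathcal D_{ik}(\rho)\,\partial_k\rho+\sum_{m,z}H_m\,\nu_\rho\big[c_z\,\vartheta_{m,z}\,\xi^i[z]\big]\,.
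\end{equation}
For $\psi=E_N$ we have $H_m=E_m$, $\vartheta_{m,z}=z_m$ and $J^\psi=J^E$. \emph{We prove Theorem \ref{LLN} for every weak perturbation, with $J^\psi$ in place of $J^E$.}

For a family $\varphi=\varphi_{x,z}(t,\eta)$ write
\[
\mathsf N_t(\varphi)=N^{-d}\sum_{x,z}\int_0^t\varphi_{x,z}(s,\eta_{s-})\,d\mathcal N_{x,x+z}(s)\,,\qquad \mathsf C_t(\varphi)=N^{2-d}\int_0^t\sum_{x,z}\tau_xc_z(\eta_s)\,\varphi_{x,z}(s,\eta_s)\,ds\,.
\]
Let $\varphi=O(1/N)$. Under $\mathbb P^\psi_{\mu_N}$, the process $\mathsf N_t(\varphi)-\mathsf C_t(e^\psi\varphi)$ is a martingale with variance $O(N^{-d})$. Moreover
\begin{equation}\label{girs}
\exp\Big\{N^d\big[\mathsf N_t(\varphi)-\mathsf C_t\big(e^\psi(e^\varphi-1)\big)\big]\Big\}
\end{equation}
is a martingale, whose value at time $T$ is $d\mathbb P^{\psi+\varphi}_{\mu_N}/d\mathbb P^\psi_{\mu_N}$.

Let $\Peq$ be the law with $\psi=0$ and $\mu_N=\nu_{1/2}$. A sequence, or a subsequence, of laws $\mathbb Q_N$ on the microscopic paths is \emph{admissible} if there is $C_0$ such that
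\begin{equation}\label{adm}
\mathbb Q_N(\mathcal A)^2\le e^{C_0N^d}\,\Peq(\mathcal A)\qquad\text{for all events }\mathcal A\,.
\end{equation}
Every $\mathbb P^\psi_{\mu_N}$ is admissible, by Cauchy--Schwarz. Indeed $d\mu_N/d\nu_{1/2}\le2^{N^d}$. Also, the square of $d\mathbb P^\psi/d\mathbb P^0$ is $d\mathbb P^{2\psi}/d\mathbb P^0$ times $\exp\{N^d\mathsf C_T((e^\psi-1)^2)\}\le e^{CN^d}$.

We shall use the Feynman--Kac bound of \cite[Appendix 1, Section 7]{KL}, which does not require reversibility. By \eqref{dir} it reads
\begin{equation}\label{FK}
\log\mathbb E_{\rm eq}\,e^{\int_s^tY_r(\eta_r)dr}\le\int_s^t\sup_{\nu_{1/2}[h^2]=1}\Big\{\nu_{1/2}[Y_rh^2]-\kappa N^2\sum_{\text{edges }b}\nu_{1/2}[(\nabla_bh)^2]\Big\}dr\,.
\end{equation}

\begin{lemma}\label{basic}
Let $\Psi$ be a local form and put $Q_\Psi=\sum_k(\nabla_{0,e_k}\Psi_k)^2$, so that $\tilde Q_\Psi(\rho)\le4\|\Psi\|_\rho^2$. For all continuous $H$, all $s\le t$ and all $\lambda\ge0$,
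\[
\Peq\Big(\int_s^tN^{-d}\sum_x\Big[N\,H(r,\tfrac xN)\,\tau_x\dd^*\Psi-\frac{H(r,\frac xN)^2}{4\kappa}\,\tau_xQ_\Psi\Big](\eta_r)\,dr\ge\lambda\Big)\le e^{-\lambda N^d}\,.
\]
\end{lemma}

\begin{proof}
If $g$ is $b$-odd then $|\nu_{1/2}[gh^2]|=\frac12|\nu_{1/2}[g\nabla_b(h^2)]|\le\|\nabla_bh\|\,\|gh\|$, with norms in $L^2(\nu_{1/2})$. So, for any real number $H$,
\[
NH\,\nu_{1/2}[gh^2]\le\kappa N^2\|\nabla_bh\|^2+\frac{H^2}{4\kappa}\,\nu_{1/2}[g^2h^2]\,.
\]
Take $b=\{x,x+e_k\}$ and $g=\tau_x\nabla_{0,e_k}\Psi_k$, and sum over $x$ and $k$. If $Y_r$ is $N^d$ times the integrand in the statement, this shows that the right-hand side of \eqref{FK} is at most zero. We conclude by Markov's inequality.
\end{proof}

\subsection{Tightness}
By the trapezoidal rule and \eqref{gen},
\begin{equation}\label{trap}
N^{2-d}\sum_{x,z}G_N(x,x+z)\,\tau_xc_z=N^{1-d}\sum_xG(x/N)\cdot\tau_xj+O\Big(\min\big\{\|G\|_{C^1},\,N^{-1}\|G\|_{C^2}\big\}\Big)\,.
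\end{equation}

\begin{proposition}\label{tight}
Under an admissible sequence, $X^N$ is exponentially tight in $\mathcal X$ with speed $N^d$. Its limit points are concentrated on continuous paths.
\end{proposition}

\begin{proof}
By \eqref{adm} it is enough to prove exponential estimates under $\Peq$. We claim that there is $C$ such that, if $\|G\|_{C^1}\le1$, $\lambda\ge0$ and $N^{-2}\le\delta\le T-s$,
\begin{equation}\label{osc}
\Peq\Big(\sup_{s\le t\le s+\delta}|\mathcal J^N_t(G)-\mathcal J^N_s(G)|>C(1+\lambda)\sqrt\delta\Big)\le CNe^{-\lambda N^d}\,.
\end{equation}
Write $\mathcal J^N(G)=[\mathsf N(G_N)-\mathsf C(G_N)]+\mathsf C(G_N)$. For $\varphi=\pm\delta^{-1/2}G_N$, the increment of $\mathsf C(e^\varphi-1-\varphi)$ on $[s,s+\delta]$ is bounded by a constant. So Doob's inequality for \eqref{girs} gives the bound for the first term.

For the second term we use \eqref{trap}. By Lemma \ref{elem}(c), $j_i$ is a finite sum of translates of functions $\dd^*\Psi$. Apply Lemma \ref{basic} to each of them, with $H$ a translate of $\pm\delta^{-1/2}G_i$, at the times $t=s+m\delta/N$, $1\le m\le N$. The quadratic term is bounded by a constant. Between two consecutive times $\mathsf C(G_N)$ varies by at most $C\delta$. This proves \eqref{osc}.

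Let $G^{i,n}$, $n\in\mathbb Z^d$, be the real Fourier basis of vector fields. Apply \eqref{osc} with $s=0$, $\delta=T$ and $\lambda=\lambda_0+(d+1)\log(1+|n|)$. Outside an event of probability $CNe^{-\lambda_0N^d}$,
\[
\sup_{t\le T}|\mathcal J_t^N(G^{i,n})|\le C(1+|n|)\big(1+\lambda_0+\log(1+|n|)\big)\qquad\text{for all }i,n\,.
\]
These inequalities define a compact subset of $\mathcal H_{-k_0}$, because $k_0>d/2+1$. On this set, and on $\mathcal M$, distances are uniformly approximated using finitely many Fourier coefficients. Hence, by \eqref{osc} and \eqref{cont}, for each $\eps>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-d}\log\Peq\Big(\sup_{|t-s|\le\delta}\operatorname{dist}(X_t^N,X_s^N)>\eps\Big)=-\infty\,.
\]
The last two displays are the standard criterion for exponential tightness with continuous limits \cite[Chapter 4]{FeK}.
\end{proof}

\subsection{Characterization of limit points}
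In this subsection $\mathbb Q_N$ is admissible, and $X^N$ converges in law to $X=(\pi,\mathcal J)$. By the exclusion rule, $\pi_t=\rho_tdu$ with $0\le\rho_t\le1$. We shall use the replacement lemma, Lemma \ref{repl} below.

\begin{lemma}\label{energy}
Almost surely $\int_0^T\!\int_\Lambda|\nabla\rho|^2/\chi(\rho)<\infty$.
\end{lemma}

\begin{proof}
Take $\Psi=\eta(0)e_k$. Then $\dd^*\Psi=\eta(e_k)-\eta(0)$ and $\tilde Q_\Psi=2\chi$. Use Lemma \ref{basic} with $\lambda=C_0+1$, then \eqref{adm}, a summation by parts and Lemma \ref{repl}. We find that almost surely
\[
-\int_0^T\!\!\int_\Lambda\rho\,\partial_kH-\frac1{2\kappa}\int_0^T\!\!\int_\Lambda\chi(\rho)H^2\le C_0+1\,.
\]
This holds for all $H$ in a countable dense subset of $C^1$, and hence for all $H\in C^1$. By Riesz' theorem, $\partial_k\rho$ is $\chi(\rho)$ times an element of $L^2(\chi(\rho)\,du\,dt)$.
\end{proof}

Fix a smooth $G:[0,T]\times\Lambda\to\mathbb R^d$ and $\eps\in(0,1)$. With the functions of Proposition \ref{approx}, define
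\begin{equation}\label{phi}
Y_t=\frac1N\sum_xG_i(t,x/N)\,\tau_xv_i\,,\qquad \varphi_{x,z}=\varphi^{G,\eps}_{x,z}=G_N(t;x,x+z)+\nabla_{x,x+z}Y_t\,.
\end{equation}
Since $\nabla_{0,z}\ell_m=z_m$ where $c_z\neq0$, this is a weak perturbation with $H_m=G_m$ and $\vartheta_{m,z}=\nabla_{0,z}F_m$. Given another weak perturbation $\psi$, put
\begin{align*}
M_t^N&=\mathsf N_t(\varphi)-\mathsf C_t(e^\psi\varphi)\,,\\
\mathcal F_t(G)&=\mathcal J_t(G_t)-\int_0^t\mathcal J_s(\partial_sG_s)\,ds-\int_0^t\!\!\int_\Lambda G\cdot J^\psi(\rho)\,du\,ds\,.
\end{align*}

\begin{proposition}\label{char}
For each $t$, the sequence $(X^N,M_t^N,\frac12\mathsf C_T(\varphi^2))$ is tight under $\mathbb Q_N$. Every limit point $(X,M,q)$ satisfies almost surely
\[
|M-\mathcal F_t(G)|\le C\eps\,,\qquad \Big|q-\int_0^T\!\!\int_\Lambda\chi(\rho)\,G\cdot D(\rho)G\Big|\le C'\|G\|_\infty^2\,\eps\,.
\]
The constant $C$ does not depend on $\eps$, and $C'$ depends only on the model and on $T$.
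\end{proposition}

\begin{proof}
We keep $\eps$ fixed as $N\to\infty$. Summing the jumps of $Y_s(\eta_s)$ and using that $N^{-d}Y$ and $N^{-d}\partial_tY$ are $O(1/N)$, we get
\[
\mathsf N_t(\varphi)=\mathcal J_t^N(G_t)-\int_0^t\mathcal J_s^N(\partial_sG_s)\,ds+O(1/N)\,.
\]
By \eqref{trap}, \eqref{FD} and a summation by parts,
\begin{align*}
\mathsf C_t(\varphi)&=\int_0^tN^{1-d}\sum_xG_i\,\tau_x(j_i+\mathcal Lv_i)\,ds+O(1/N)\\
&=\int_0^tN^{-d}\sum_x\partial_kG_i\,\tau_xh_{ik}\,ds-\mathcal R^N+O(1/N)\,,
\end{align*}
where $\mathcal R^N=\int_0^tN^{1-d}\sum_xG_i\,\tau_x\dd^*\Psi^i\,ds$ and the test functions are evaluated at $(s,x/N)$. Moreover
\begin{align*}
\mathsf C_t\big((e^\psi-1)\varphi\big)&=\int_0^tN^{-d}\sum_{x,m,z}G_iH_m\,\tau_x\big(c_z\vartheta_{m,z}\nabla_{0,z}F_i\big)\,ds+O(1/N)\,,\\
\mathsf C_T(\varphi^2)&=\int_0^TN^{-d}\sum_{x,z}G_iG_k\,\tau_x\big(c_z\nabla_{0,z}F_i\,\nabla_{0,z}F_k\big)\,ds+O(1/N)\,.
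\end{align*}
By Lemma \ref{repl}, all these terms except $\mathcal R^N$ converge jointly in law. By \eqref{small}, in the limits we may replace $\tilde h_{ik}$ by $\Theta_{ik}$ and $\nabla_{0,z}F_i$ by $\xi^i[z]$, with an error of order $\eps$. By Lemma \ref{energy},
\[
\int_0^t\!\!\int_\Lambda\partial_kG_i\,\Theta_{ik}(\rho)=-\int_0^t\!\!\int_\Lambda G\cdot\mathcal D(\rho)\nabla\rho\,.
\]
In view of \eqref{Jpsi} and Proposition \ref{coeff}(b), it remains to show that $\mathbb Q_N(|\mathcal R^N|>C\eps)\to0$.

For each $i$, apply Lemma \ref{basic} to $\Psi^i$, with $H=\pm G_i/\eps$ and $\lambda=C_0+1$. By \eqref{adm}, with $\mathbb Q_N$-probability tending to one,
\[
\frac{|\mathcal R^N|}\eps\le d(C_0+1)+\frac{\|G\|_\infty^2}{4\kappa\eps^2}\sum_i\int_0^TN^{-d}\sum_x\tau_xQ_{\Psi^i}\,ds\,.
\]
By Lemma \ref{repl} and \eqref{small}, the last term converges in law to a variable bounded by $dT\|G\|_\infty^2/\kappa$.
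\end{proof}

\begin{lemma}\label{uniq}
For each initial profile, the equation $\partial_t\rho+\nabla\cdot J^\psi(\rho)=0$ has at most one weak solution.
\end{lemma}

\begin{proof}
This is the classical $L^1$ argument for Lipschitz coefficients. Let $\rho,\rho'$ be two solutions and $y=\rho-\rho'$. Then $y\in L^2(0,T;H^1)$ and $\partial_ty\in L^2(0,T;H^{-1})$. So $y\in C([0,T];L^2)$, $y_0=0$, and the chain rule applies to $f_\delta(y)=\sqrt{y^2+\delta^2}$. By Proposition \ref{coeff}, the coefficients in \eqref{Jpsi} are Lipschitz in $\rho$ and $D\ge2\kappa\mathbb I$. Therefore
\begin{align*}
\frac d{dt}\int_\Lambda f_\delta(y)&=\int_\Lambda f_\delta''(y)\,\nabla y\cdot\big(J^\psi(\rho)-J^\psi(\rho')\big)\\
&\le\int_\Lambda f_\delta''(y)\Big[-2\kappa|\nabla y|^2+C|y|(1+|\nabla\rho'|)|\nabla y|\Big]\le C\int_\Lambda y^2f_\delta''(y)\,(1+|\nabla\rho'|^2)\,.
\end{align*}
Since $y^2f''_\delta(y)\le\delta$, integrating in time and letting $\delta\to0$ gives $y=0$.
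\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
Take $\mathbb Q_N=\mathbb P^\psi_{\mu_N}$. By Proposition \ref{tight} we can pass to a convergent subsequence. Now $M^N_t$ is a martingale with variance $O(N^{-d})$. So Proposition \ref{char} gives $|\mathcal F_t(G)|\le C\eps$ for all $\eps$, that is $\mathcal F_t(G)=0$ almost surely. Using countably many $t$ and $G$, and the continuity of the paths, we get $\mathcal J_t=\int_0^tJ^\psi(\rho_s)ds$ for all $t$.

By \eqref{cont} and Lemma \ref{energy}, $\rho$ is a weak solution with $\rho_0=\rho^*$. By Lemma \ref{uniq}, the limit is deterministic and does not depend on the subsequence. It is a continuous path, so the convergence holds in probability and uniformly in time.
\end{proof}

\subsection{Replacement lemma}
\begin{lemma}\label{repl}
Let $\mathbb Q_N$ be admissible and let $X^N\to X$ in law. For $g$ local, $H$ continuous and $t\le T$,
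\[
\int_0^tN^{-d}\sum_xH(s,x/N)\,\tau_xg(\eta_s)\,ds\ \longrightarrow\ \int_0^t\!\!\int_\Lambda H\,\tilde g(\rho)\,du\,ds
\]
in law, jointly with $X^N$ and jointly for finitely many triples $(g,H,t)$.
\end{lemma}

\begin{proof}
Let $\operatorname{Av}_x$ be the average over $y$ in the cube of center $x$ and radius $\delta N$, and put
\[
V_{N,\delta}=N^{-d}\sum_x\big|\operatorname{Av}_x\tau_yg-\tilde g\big(\operatorname{Av}_x\eta(y)\big)\big|\,.
\]
The one block and two blocks estimates for the symmetric simple exclusion (\cite{KOV}, \cite[Chapters 5 and 10]{KL}) state that, for every $C$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\ \sup\Big\{\nu_{1/2}[V_{N,\delta}h^2]:\ \nu_{1/2}[h^2]=1,\ \sum_{\text{edges }b}\nu_{1/2}[(\nabla_bh)^2]\le CN^{d-2}\Big\}=0\,.
\]
This statement does not involve the dynamics. Since $V_{N,\delta}$ is bounded, \eqref{FK} gives, for every $\lambda>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-d}\log\mathbb E_{\rm eq}\exp\Big\{\lambda N^d\int_0^TV_{N,\delta}(\eta_s)\,ds\Big\}=0\,.
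\]
By Markov's inequality and \eqref{adm}, $\int_0^TV_{N,\delta}\,ds\to0$ in $\mathbb Q_N$-probability, as $N\to\infty$ and then $\delta\to0$.

Let $\iota_\delta$ be the uniform density on $[-\delta,\delta]^d$. Up to an error that vanishes in these limits, the quantity in the statement is thus $\int_0^t\!\int_\Lambda H\,\tilde g(\pi_s^N*\iota_\delta)$. This functional is continuous at the limit paths, and its value there tends to $\int_0^t\!\int_\Lambda H\tilde g(\rho)$ as $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{LDP}}\label{P2}

Let $\psi=E_N$ and $\mathbb P_N=\mathbb P^E_{\mu_N}$. Let $\mathcal B_\delta(X)$ be the event that $X^N$ lies in the open ball of center $X$ and radius $\delta$. We show that, for every $X\in\mathcal X$,
\begin{equation}\label{local}
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-d}\log\mathbb P_N(\mathcal B_\delta(X))\le-I(X)\le\lim_{\delta\to0}\liminf_{N\to\infty}N^{-d}\log\mathbb P_N(\mathcal B_\delta(X))\,.
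\end{equation}
These bounds imply that $I$ is lower semicontinuous and that the weak large deviation principle holds. Exponential tightness (Proposition \ref{tight}) then gives the full principle and the compactness of the level sets \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

Tilting by a corrected field is the usual device for non gradient models \cite{QRV,BFG}. The use of conditioned laws in the upper bound is in the spirit of \cite{M}.

\subsection{Upper bound}
Call $-\lambda$ the left-hand side of \eqref{local}, and assume $\lambda<\infty$. Along a subsequence there are $\delta_N\to0$ such that $N^{-d}\log\mathbb P_N(\mathcal B_{\delta_N}(X))\to-\lambda$. The laws $\mathbb Q_N=\mathbb P_N(\,\cdot\,|\,\mathcal B_{\delta_N}(X))$ are admissible, and under them $X^N\to X$. By Proposition \ref{tight}, Lemma \ref{energy} and \eqref{cont}, the path $X$ is continuous, $\pi_t=\rho_tdu$ with $0\le\rho\le1$, $\mathcal J_0=0$, $\int\!\!\int|\nabla\rho|^2/\chi<\infty$, and the continuity equation holds.

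Take $V\in C(\Lambda)$ and $\varphi=\varphi^{G,\eps}$. Let $Z_N$ be the product of \eqref{girs} at time $T$ and of
\[
\exp\Big\{N^d\pi_0^N(V)-\sum_x\log\big(1-\rho^*+\rho^*e^V\big)(x/N)\Big\}\,.
\]
It has mean one under $\mathbb P_N$. The square bracket in \eqref{girs} equals $M^N_T-\frac12\mathsf C_T(\varphi^2)+O(1/N)$. By Proposition \ref{char}, with $\mathbb Q_N$-probability tending to one,
\[
N^{-d}\log Z_N\ge L(V,G)-C\eps\,,
\]
where
\[
L(V,G)=\int_\Lambda\big[\rho_0V-\log(1-\rho^*+\rho^*e^V)\big]+\mathcal F_T(G)-\int_0^T\!\!\int_\Lambda\chi(\rho)\,G\cdot D(\rho)G\,.
\]
Hence $1\ge\frac12\mathbb P_N(\mathcal B_{\delta_N}(X))\,e^{N^d(L-C\eps)}$ for large $N$. Letting $N\to\infty$ and then $\eps\to0$ gives $\lambda\ge L(V,G)$.

The supremum over $V$ of the first integral is $I_0$. The supremum over $G$ of the other two terms is then finite. By Riesz' theorem there is a vector field $H\in L^2(\chi(\rho)\,du\,dt)$ such that $\mathcal F_T(G)=2\int\!\!\int\chi\,G\cdot DH$, and this supremum equals $\int\!\!\int\chi\,H\cdot DH$. Testing with the fields $G$ that vanish at time $T$, we find
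\[
\mathcal J_t=\int_0^tw_s\,ds\,,\qquad w=J^E(\rho)+2\chi(\rho)D(\rho)H\,.
\]
Since $|\sigma|\le C\chi$, we have $X\in\mathcal X_0$. Finally $\int\!\!\int\chi\,H\cdot DH=I_1$, so $\lambda\ge I(X)$.

\subsection{Lower bound for smooth paths}
Let $X\in\mathcal X_0$ with $\rho$ and $w$ smooth and $0<\rho<1$. By \eqref{Jpsi}, for $\varphi=\varphi^{G,\eps}$,
\[
J^{\psi+\varphi}=J^E+2\sigma^\eps G\,,\qquad \sigma^\eps_{ik}:=\mathcal S(\xi^i,\dd F_k)=\chi D_{ik}+O(\eps)\,.
\]
The matrix $\sigma^\eps$ is analytic in the density. For small $\eps$ it is invertible on the range of $\rho$. We choose the smooth field
\[
G=G^\eps=\big(2\sigma^\eps(\rho)\big)^{-1}\big(w-J^E(\rho)\big)\,.
\]
As $\eps\to0$ it converges uniformly to $(2\chi D)^{-1}(w-J^E)$.

Let $\mu_N'$ be the product measure with profile $\rho_0$, and $\mathbb Q_N=\mathbb P^{\psi+\varphi}_{\mu'_N}$. We have $J^{\psi+\varphi}(\rho)=w$. So, by Section \ref{P1}, $X^N\to X$ in $\mathbb Q_N$-probability. The square bracket in \eqref{girs} at time $T$ equals
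\[
\big[\mathsf N_T(\varphi)-\mathsf C_T(e^{\psi+\varphi}\varphi)\big]+\tfrac12\mathsf C_T(\varphi^2)+O(1/N)\,.
\]
The first term is a $\mathbb Q_N$-martingale with vanishing variance. We use Proposition \ref{char} for the second, and the law of large numbers for the initial density. It follows that, with $\mathbb Q_N$-probability tending to one,
\[
N^{-d}\log\frac{d\mathbb Q_N}{d\mathbb P_N}\le I(X)+o_\eps(1)\,,
\]
where $o_\eps(1)$ is deterministic and vanishes as $\eps\to0$. Hence $\liminf_NN^{-d}\log\mathbb P_N(\mathcal B_\delta(X))\ge-I(X)$ for every $\delta>0$.

\subsection{Approximation by smooth paths}
It remains to find, for each $X\in\mathcal X_0$, smooth paths as above with $X_n\to X$ and $I(X_n)\to I(X)$. Since $\nabla\rho$ and $w$ are in $L^2$, we have $\rho\in C([0,T];L^2)$. Extend $\rho$ evenly and $w$ oddly in time, with period $2T$. This preserves the continuity equation. With standard space--time mollifiers $\iota^n$, set
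\[
\rho^n=(1-\tfrac1n)\,\rho*\iota^n+\tfrac1{2n}\,,\qquad w^n=(1-\tfrac1n)\,w*\iota^n\,.
\]
Then $\rho^n\to\rho$ in $C([0,T];L^2)$ and $w^n\to w$ in $L^2$. So $X_n\to X$ and $I_0$ converges. Also $(\rho^n,\nabla\rho^n,w^n)\to(\rho,\nabla\rho,w)$ almost everywhere.

The function $(\rho,p)\mapsto|p|^2/\chi(\rho)$ is jointly convex, because $\chi$ is concave. By Jensen's inequality and Proposition \ref{coeff}, the integrand of $I_1(X_n)$ is at most
\[
C\chi(\rho^n)+C\,\frac{|w|^2+|\nabla\rho|^2}{\chi(\rho)}*\iota^n\,.
\]
This bound converges in $L^1$ and almost everywhere, and its limit is zero on $\{\chi(\rho)=0\}$. On the complement of that set the integrand converges almost everywhere, by continuity. Generalized dominated convergence gives $I_1(X_n)\to I_1(X)$. This proves \eqref{local} and the theorem. \qed

\section{Generalized gradient models and Einstein relation}\label{last}

\subsection{Einstein relation}
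The \emph{symmetrized model} has generator $\sum_bs_b\nabla_b$. We call $j^s$ its instantaneous current. For reversible models, the link between the gradient condition and the vanishing of the corrector was studied in \cite{Sa}.

\begin{theorem}\label{EIN}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] If $j_i=-\sum_k\delta_kh_{ik}$ with $h_{ik}$ local, then $\mathcal D_{ik}=\tilde h_{ik}'$ and $\sigma=\chi D=\sigma^0$.
\item[(b)] Suppose that the symmetrized model is of generalized gradient type. Then $\sigma=\sigma^0\le\chi D$. If $\sigma=\chi D$ at a single density in $(0,1)$, the model itself is of generalized gradient type.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By \eqref{div} with $v=0$ we have $\ba\,\dd\ell_i\in\mathcal Z$, so $\xi^i=\dd\ell_i$. The formulas follow from \eqref{defD}, Lemma \ref{elem}(b) and Proposition \ref{coeff}(b).

(b) As in the proof of \eqref{div}, $K^s\ell_k\simeq-j^s_k\in\mathcal G$. By \eqref{S} and Lemma \ref{elem}(a), $\mathcal S(\cdot,\dd\ell_k)$ vanishes on $\overline{\mathcal E}$. Hence $\sigma=\sigma^0$ and
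\[
p\cdot(\chi D-\sigma)p=\mathcal S(\xi^p-\dd\ell_p,\xi^p-\dd\ell_p)\ge\kappa\,\|\xi^p-\dd\ell_p\|_\rho^2\,.
\]
If $\sigma=\chi D$ at the density $\rho$, then $\xi^i=\dd\ell_i$ there. So $\nu_\rho[\Gamma_vj_i]=-\langle\dd\Gamma_v,\ba\,\dd\ell_i\rangle_\rho=0$ for all local $v$. By Lemma \ref{elem}(a), $j_i\in\mathcal G$.
\end{proof}

The hypothesis in (b) cannot be omitted. For any reversible model $\ba$ is symmetric, so $\mathcal S(\xi^i,\cdot)$ vanishes on $\overline{\mathcal E}$ and we recover the classical identity $\sigma=\chi D$.

Theorems \ref{LLN} and \ref{EIN}(a) prove, for the models satisfying (H1)--(H3), the statements outlined in \cite[Section 5]{DGG}.

\subsection{Non gradient models with vorticity}\label{examples}
Let $d=2$ and $|\alpha|+|\beta|<1$. Give to each face $\mathfrak f$ of the lattice a weight $g_{\mathfrak f}(\eta)$. It equals $\alpha$ if the face contains exactly two particles and they are at opposite corners, $\beta$ if it contains exactly one particle, and $0$ otherwise. For nearest neighbors $x,y$, let $\mathfrak f^+$ and $\mathfrak f^-$ be the faces on the left and on the right of the oriented edge $(x,y)$. Set
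\[
c_{x,y}=\eta(x)(1-\eta(y))\big[1+g_{\mathfrak f^+}-g_{\mathfrak f^-}\big]\,.
\]
The square bracket is positive, so (H3) holds.

For $\beta=0$ this is the model of \cite{DGG}. It is shown there that (H1) holds and that $c_{x,y}-c_{y,x}=\eta(x)-\eta(y)+g_{\mathfrak f^+}-g_{\mathfrak f^-}$. Theorem \ref{EIN}(a) gives
\[
\mathcal D=\mathbb I+(2\alpha\chi^2)'\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma=\chi\,\mathbb I\,.
\]
With $E=0$, Theorem \ref{LLN} then reduces to the limit theorems of \cite{DGG}.

The term in $\beta$ acts on a particle that is alone in a face. It adds $\beta$ to the rate of the anticlockwise jump and subtracts $\beta$ from the rate of the clockwise one. On each face this is an antisymmetric operator that kills the constants and has zero mean current. So (H1) and (H2) still hold, and $s_b$ does not depend on $\beta$.

For $\beta\neq0$ the model is not of generalized gradient type. To see this, consider the configuration with three particles, at $0$, $e_1$ and $e_2$. Only the terms in $\beta$ contribute to the total current $\sum_x\tau_xj$. The three particles give $\beta(e_2-e_1)$, $-2\beta e_2$ and $2\beta e_1$, respectively. The sum is $\beta(e_1-e_2)\ne0$, so Lemma \ref{elem}(a) applies.

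Theorems \ref{LLN} and \ref{LDP} cover all these models, and we draw two conclusions.
\begin{itemize}
\item Let $\alpha\ne0$. We may obtain $K$ from the operator for $\beta=0$ by subtracting the face operator just described. Then $\ba$ and $j$ are affine in $\beta$, so $\mathcal D$ is continuous in $\beta$. For small $\beta\neq0$ we get a non gradient model whose diffusion matrix is not symmetric.
\item Let $\alpha=0$ and $\beta\ne0$. The symmetrized model is the symmetric simple exclusion. By Theorem \ref{EIN}(b), $\sigma=\chi\,\mathbb I$ and the Einstein relation \eqref{ein} fails at every density in $(0,1)$.
\end{itemize}

\end{document}
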